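\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{restated}{Theorem}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kh}{\mathbb{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Rep}{\mathsf{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}

\title{Rigidity for actions of reductive group schemes}
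\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=GL_N$ act on a commutative ring $R$, preserving an ideal $I$, and let $n\in R^*$. The residue characteristics are arbitrary, so $G$ need not be linearly reductive. If $R$ and $R/I$ are regular and the cyclotomic inertia of the action is henselian along $I$, we show that
\[ K^G(R)/n\longrightarrow K^G(R/I)/n \]
is an equivalence. Neither hypothesis can be omitted. For arbitrary rings with $(R^G,I^G)$ henselian, the map becomes an equivalence once the Steinberg representations are inverted.
\end{abstract}

\section{Introduction and statement of results}

With finite coefficients, algebraic $K$-theory does not distinguish a closed subscheme of an affine scheme from its henselian neighborhood. After work of Suslin \cite{suslin} and Gillet--Thomason \cite{GT}, this was proved in general in \cite{gabber}.

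\begin{theorem}[Gabber]\label{thm:gabber}
For a henselian pair $(R,I)$ and an integer $n\in R^*$, reduction induces an equivalence $K(R)/n\simeq K(R/I)/n$.
\end{theorem}

When a group $H$ acts on $R$, we write $K^H(R)$ for the connective $K$-theory of the exact category of $H$-equivariant finitely generated projective $R$-modules. Building on \cite{CMM}, Naumann and Ravi obtained the following \cite[Corollary 4]{NR}.

\begin{theorem}[Naumann, Ravi]\label{thm:NR}
Let a finite group $H$ act on a henselian pair $(R,I)$. If $n|H|\in R^*$ and $n$ is prime to $|H|$, then $K^H(R)/n\simeq K^H(R/I)/n$.
\end{theorem}

Invertibility of $|H|$ makes every exact sequence of equivariant projective modules split, so that $K^H(R)$ is the $K$-theory of a ring. This fails for wild finite groups, and it fails for $GL_N$, $N\ge 2$, in positive and mixed characteristic. Here we prove rigidity theorems which cover these cases.

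We take $G$ to be a finite product of general linear groups over $\Z$, with diagonal torus $T$. Remark \ref{rem:groups} explains why this is no restriction. Let $G$ act on a commutative ring $R$, and let $I\subseteq R$ be a stable ideal. We call a prime number \emph{wild} if it is not a unit of $R$. A \emph{wild cyclic subgroup} is a subgroup scheme $\mu\subseteq T$ isomorphic to $\mu_m$, where all prime factors of $m$ are wild; $m=1$ is allowed. Its centralizer $Z_\mu$ is again a product of general linear groups, and acts on the scheme $\Spec(R_\mu)$ of fixed points of $\mu$. We put $I_\mu=IR_\mu$.

\begin{definition}
The pair $(R,I)$ is \emph{inertially henselian} if $(R_\mu^{Z_\mu},I_\mu^{Z_\mu})$ is a henselian pair for every wild cyclic subgroup $\mu$.
\end{definition}

The stacks $[\Spec(R_\mu)/Z_\mu]$ are open and closed pieces of the cyclotomic inertia stack of $[\Spec(R)/G]$, which classifies points together with an embedding of some $\mu_m$ in their stabilizer, cf.\ \cite{AGV}. For a $\Q$-algebra the condition only says that $(R^G,I^G)$ is henselian. The main result reads

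\begin{theorem}\label{thm:main}
If $R$ and $R/I$ are regular noetherian, $(R,I)$ is inertially henselian and $n\in R^*$, then
\[ K^G(R)/n\stackrel{\simeq}{\longrightarrow}K^G(R/I)/n. \]
\end{theorem}

Section \ref{sec:examples} shows that the conclusion can fail if only $(R^G,I^G)$ is henselian, even over a field. Without regularity it can fail even when $I^2=0$. What remains true in complete generality is expressed by the Steinberg modules $\St_q$, recalled in Section \ref{sec:steinberg}. Let $\sS$ be the multiplicative subset of the representation ring $\Rep(G)$ generated by the $[\St_q]$ with $q$ a power of a wild prime.

\begin{theorem}\label{thm:steinberg}
If $(R^G,I^G)$ is henselian and $n\in R^*$, then
\[ K^G(R)[\sS^{-1}]/n\stackrel{\simeq}{\longrightarrow}K^G(R/I)[\sS^{-1}]/n. \]
If moreover $H^1(G,M)=0$ for all equivariant $R$-modules $M$, this holds without inverting $\sS$.
\end{theorem}

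\begin{remark}\label{rem:groups}
Let $k$ be a ring and $H\subseteq GL_{N,k}$ a flat, finitely presented closed subgroup scheme with affine quotient. Finite groups, reductive groups over fields and split reductive groups over $\Z$ are of this kind, see \cite{alper}. If $H$ acts on a $k$-algebra $R$, then $(GL_N\times\Spec(R))/H$ is an affine scheme $\Spec(R')$ and $[\Spec(R)/H]=[\Spec(R')/GL_N]$. Equivariant $K$-theory, invariants, cohomology and regularity depend only on this stack. So both theorems apply to $H$.
\end{remark}

For a finite group $H$ we can identify the defect of rigidity. Given primes $\ell\neq p$, let $e$ be the characteristic function of the elements of $H$ of order prime to $p$. It is an idempotent in the localized rational representation ring $\Rep_\Q(H)_{(\ell)}$, coming from the Burnside ring \cite{dress}. By Swan's theorem \cite{swan}, $\Rep_\Q(H)=K_0^H(\Z_{(p)})$.

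\begin{corollary}\label{cor:finite}
Let a finite group $H$ act on a henselian pair $(R,I)$.
\begin{itemize}
\item[i)] If $R$ contains a field or $|H|\in R^*$, then $K^H(R)/n\simeq K^H(R/I)/n$ for every $n\in R^*$.
\item[ii)] If $R$ is regular noetherian and $I$ contains the prime $p$, then for every prime $\ell\ne p$
\[ K^H_*(R;\Z/\ell)\cong K^H_*(R/I;\Z/\ell)\oplus(1-e)K^H_*(R[1/p];\Z/\ell). \]
\end{itemize}
\end{corollary}

\begin{proof}
The pair $(R^H,I^H)$ is henselian, because the roots provided by Hensel's lemma are unique. Embed $H$ in $GL_N$ by permutation matrices and use Theorem \ref{thm:steinberg}. Its last assertion settles the case $|H|\in R^*$, which includes $\Q$-algebras.

In the other cases $p$ is the only wild prime. By formula \eqref{eq:weyl} below, the character of $\St_q$ at an element of order prime to $p$ is a unit of $\overline{\Z}[1/p]$. By integrality, $[\St_q]$ is a unit both in $K_0^H(\F_p)[1/p]$ and in $e\,\Rep_\Q(H)_{(\ell)}$. This proves i), and in ii) it identifies the $e$-parts for $R$ and $R/I$. Finally $1-e$ vanishes in $K_0^H(\F_p)_{(\ell)}$, as its Brauer character does. It therefore kills the equivariant $K$-theory of $R/I$ and the equivariant $G$-theory of $R/p$, modulo $\ell$. The localization sequence gives ii).
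\end{proof}

Earlier rigidity theorems for groups of positive dimension concern trivial actions or extensions of the base field \cite{YO,krishna,tabuada}. Nontrivial actions of tame finite groups were treated in \cite{HRO} and \cite{NR}. Corollary \ref{cor:finite} contains Theorem \ref{thm:NR}. All our results assume $n\in R^*$; we do not extend the comparison with $TC$ in \cite[Theorem 3]{NR}.

The proofs use several known ideas. Killing cohomology classes with Steinberg modules is the method of Haboush \cite{haboush}; see \cite{FvdK} for a version over $\Z$. The new step is to apply it to the whole exact category, which becomes split exact in the limit. In the linearly reductive case split exactness is automatic, and was used for trace methods in \cite{ES}. The transfer argument of Section \ref{sec:line} follows \cite{gabber,GT,SV}, the use of free henselian rings in Section \ref{sec:algebras} follows \cite{gabber,CMM}, and Section \ref{sec:torus} adapts results of Thomason \cite{thomason87,thomason92}.

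Section \ref{sec:steinberg} expresses $K^G(R)[\sS^{-1}]$ through noncommutative algebras integral over $R^G$. Rigidity for such algebras is proved in Section \ref{sec:algebras}, starting from the special case in Section \ref{sec:line}. Section \ref{sec:torus} moves a given point of the spectrum of the representation ring to a centralizer whose Steinberg modules do not vanish there. Section \ref{sec:examples} contains examples and counterexamples, and Section \ref{sec:proof} proves the two theorems.

\section{Inverting the Steinberg modules}\label{sec:steinberg}

A \emph{lattice} is a $G$-module which is free of finite rank over $\Z$. Every $G$-module is the union of its finitely generated submodules, and each of these is a quotient of a lattice \cite{serre}.

For a dominant weight $\lambda$, let $\nabla(\lambda)$ be the induced module and $\Delta(\lambda)$ the Weyl module over $\Z$. Let $\rho$ be the weight which is $(N-1,\ldots,1,0)$ on each factor $GL_N$. For a power $q$ of a prime $p$, put $\St_q=\nabla((q-1)\rho)$. We write weights multiplicatively in $\Rep(T)$. Weyl's character formula gives
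\begin{equation}\label{eq:weyl}
[\St_q]=\rho^{\,q-1}\prod_{\alpha>0}\left(1+\alpha^{-1}+\cdots+\alpha^{-(q-1)}\right).
\end{equation}
We use three facts from \cite[II.3.18, II.4.5, II.4.13 and II.B]{jantzen}. Induction from the Borel subgroup has no higher derived functors on dominant weights. One has $\Ext^i_G(\Delta(\lambda),\nabla(\lambda'))=0$ for $i>0$. Lastly $\St_q\otimes\F_p$ is simple, so that $\Delta((q-1)\rho)\to\St_q$ is an isomorphism over $\Z_{(p)}$.

\begin{proposition}\label{prop:kill}
Let $M$ be an equivariant $R$-module and $c\in H^1(G,M)$. There is a tensor product $W$ of modules $\St_q$, with $q$ a power of a wild prime, such that $c$ maps to zero in $H^1(G,\End(W)\otimes M)$.
\end{proposition}

\begin{proof}
Let $V$ be a lattice, and let $q$ be a power of $p$ so large that $\lambda+\chi$ is dominant for $\lambda=(q-1)\rho$ and all weights $\chi$ of $V$. By the tensor identity and the first fact, $\nabla(\lambda)\otimes V$ has a filtration with quotients $\nabla(\lambda+\chi)$. The other two facts give
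\[ H^i(G,\End(\St_q)\otimes V)_{(p)}=\Ext^i_G(\Delta(\lambda),\nabla(\lambda)\otimes V)_{(p)}=0\qquad(i>0). \]
A finitely generated $G$-module has a two-term resolution by lattices, so the same vanishing holds for it when $q$ is large.

The group $H^1(G,M)$ is torsion, since $G_\Q$ is linearly reductive. Hence $c$ is a finite sum of $p$-primary classes $c_p$ with $p$ wild. Each $c_p$ comes from a $p$-primary class of a finitely generated $G$-submodule, so it dies in $H^1(G,\End(\St_q)\otimes M)$ for some power $q$ of $p$. Take for $W$ the tensor product of these $\St_q$.
\end{proof}

Choose a sequence $W_1,W_2,\ldots$ of such Steinberg modules in which each one occurs infinitely often. If there are no wild primes, or under the additional hypothesis of Theorem \ref{thm:steinberg}, take instead $W_i=\Z$ and $\sS=\{1\}$. Let $\sP(R)$ be the exact category of equivariant finitely generated projective $R$-modules, and set
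\[ \sP_\infty(R)=\mathrm{colim}\left(\sP(R)\xrightarrow{\otimes W_1}\sP(R)\xrightarrow{\otimes W_2}\cdots\right). \]
Define $\sP_\infty(R/I)$ with the same sequence. These exact categories are idempotent complete. Their $K$-theories are $K^G(R)[\sS^{-1}]$ and $K^G(R/I)[\sS^{-1}]$, because $K$-theory commutes with filtered colimits. We call an object \emph{free} if it is represented at some stage by the base change of a lattice.

\begin{proposition}\label{prop:split}
In $\sP_\infty(R)$ and $\sP_\infty(R/I)$, every exact sequence splits and every object is a summand of a free one. The reduction functor between these categories is full.
\end{proposition}

\begin{proof}
An exact sequence $M'\to M\to M''$ in $\sP(R)$ splits over $R$, so it is classified by an element of $H^1(G,\Hom_R(M'',M'))$. Tensoring the sequence with $W$ replaces this element by its image in $H^1(G,\End(W)\otimes\Hom_R(M'',M'))$. By Proposition \ref{prop:kill} the sequence splits at a later stage. Every object is a quotient of some $R\otimes V$ with $V$ a lattice, hence becomes a summand of it. The same applies to $R/I$.

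The obstruction to lifting an equivariant map $M/IM\to N/IN$ lies in $H^1(G,\Hom_R(M,IN))$. It dies at a later stage for the same reason.
\end{proof}

\begin{definition}
Let $(\Lambda,J)$ be a henselian pair. An \emph{admissible pair} over $(\Lambda,J)$ consists of an associative unital $\Lambda$-algebra $A$ and a two-sided ideal $\fa\supseteq JA$, such that every finitely generated subalgebra of $A$ is a finite $\Lambda$-module and $\fa/JA$ is locally nilpotent.
\end{definition}

We write $K(A,\fa)$ and $K^G(R,I)$ for the fibers of the reduction maps.

\begin{proposition}\label{prop:colimit}
If $(R^G,I^G)$ is henselian, then $K^G(R,I)[\sS^{-1}]$ is a filtered colimit of spectra $K(A,\fa)$ with $(A,\fa)$ admissible over $(R^G,I^G)$.
\end{proposition}

\begin{proof}
Let $M\in\sP_\infty(R)$ be free and $A=\End(M)$. By fullness, its reduction $\overline M$ has endomorphism ring $A/\fa$ for an ideal $\fa$. The summands of finite sums of copies of $M$, respectively $\overline M$, form the category of finitely generated projective modules over $A$, respectively $A/\fa$. As $M$ varies these subcategories form filtered systems. By Proposition \ref{prop:split} they exhaust $\sP_\infty(R)$ and $\sP_\infty(R/I)$ as exact categories.

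It remains to check admissibility. The pair $(A,\fa)$ is a sequential colimit of pairs
\[ (B,\fb)=\left((R\otimes\End V)^G,\ (I\otimes\End V)^G\right). \]
Let $r$ be the rank of $V$. The characteristic polynomial of $b\in B$ has coefficients in $R^G$, so $b$ is integral over $R^G$. As $B\subseteq M_r(R)$ satisfies the standard polynomial identity, Shirshov's theorem shows that its finitely generated subalgebras are finite over $R^G$. For $b\in\fb$ the non-leading coefficients lie in $I^G$, so $b^r\in I^GB$. A ring satisfying the identity $x^r=0$ is locally nilpotent by Levitzki's theorem. See \cite{rowen} for both theorems.
\end{proof}

\section{Henselization of the affine line}\label{sec:line}

Fix a prime $\ell$, and let $\Kh$ denote non-connective $K$-theory. On associative $\Z[1/\ell]$-algebras, $\Kh/\ell$ agrees with homotopy $K$-theory modulo $\ell$. It is therefore invariant under polynomial and nilpotent extensions and satisfies excision \cite{weibel}. Recall also that the homotopy groups of a spectrum modulo $\ell$ are killed by $\ell^2$.

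\begin{proposition}\label{prop:line}
Let $\Lambda$ be a commutative $\Z[1/\ell]$-algebra, $A$ an associative $\Lambda$-algebra and $S$ the henselization of $\Lambda[x]$ along $(x)$. Then
\[ \Kh(A)/\ell\stackrel{\simeq}{\longrightarrow}\Kh(A\otimes_\Lambda S)/\ell. \]
\end{proposition}

\begin{proof}
By a colimit argument we may assume $\Lambda$ finitely generated. For an affine $\Lambda$-scheme $U$, put $E(U)=\pi_*(\Kh(A\otimes_\Lambda\sO(U))/\ell)$. The map in question is split injective. A class over $S$ comes from some $\alpha\in E(U_0)$, where $t\colon U_0\to\A^1_\Lambda$ is an affine \'etale neighborhood of the zero section. We may assume that $D_0=V(t)$ maps isomorphically to $\Spec(\Lambda)$.

We first shrink $U_0$ so that it has a compactification with finite boundary. By Zariski's main theorem, $U_0$ is open in a scheme $C$ finite over $\PP^1_\Lambda$. The maps $H^1(C,\sO((N-1)D_0))\to H^1(C,\sO(ND_0))$ are surjections of finite $\Lambda$-modules, hence bijective for large $N$. For such an $N$, the bundle $\sO(ND_0)$ has a section which generates it along $D_0$. This gives a proper map $h\colon C\to\PP^1_\Lambda$ with $h^{-1}(\infty)=ND_0$.

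Consider the union of $C\setminus U_0$ and the locus where $h$ is not quasi-finite. Its image under $h$ is closed and misses $\infty$, so it lies in $V(g)$ for a monic polynomial $g$ of positive degree. Put
\[ U=h^{-1}(\PP^1\setminus V(g)),\qquad \overline U=\Spec_{\PP^1}(h_*\sO_C),\qquad Y=\overline U\times_{\PP^1}V(g). \]
Then $U$ is an affine open neighborhood of $D_0$ in $U_0$, we have $U=\overline U\setminus Y$, and $P=\sO(ND_0)$ is ample on $\overline U$.

Now base change $U,\overline U,Y,D_0,P$ and $\alpha$ to $S$, keeping the notation. The smooth curve $U$ over $S$ has the zero section $s_0$ and the tautological section $s_x$, with images $D_0$ and $D_x$. We must show $s_x^*\alpha=s_0^*\alpha$.

The bundle $L=\sO(D_x-D_0)$ defines an element of the group $\Pic(\overline U,Y)$ of line bundles trivialized on $Y$. This element becomes trivial modulo $x$. For a power $q$ of $\ell$, the Kummer sequence embeds $\Pic(\overline U,Y)/q$ in $H^2_{\text{\'et}}(\overline U,j_!\mu_q)$, where $j\colon U\to\overline U$. The latter group is unchanged by reduction modulo $x$, by proper base change and its affine analog \cite{gabber94}. Hence $L=M^q$ for some $M\in\Pic(\overline U,Y)$.

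For large $r$, the trivialization of $MP^r$ on $Y$ extends to a global section $a$. Let $b$ be the canonical section of
\[ \sO\big(D_x+(qrN-1)D_0\big)\cong(MP^r)^q. \]
The sections $a^q$ and $b$ agree and are invertible on $Y$. So the zero scheme of $(1-\tau)a^q+\tau b$ is proper and affine over $\Spec(S[\tau])$, hence finite. It is flat, being cut out by one equation in a smooth curve and having finite fibers. Likewise $V(a)$ is finite and flat over $S$.

An $\sO(U)$-module $\mathcal F$ which is finite projective over $S$ defines a map $\Phi_{\mathcal F}\colon E(U)\to E(\Spec(S))$, by tensoring and restricting scalars. This map is additive in exact sequences of such modules. Homotopy invariance, applied to the family above, gives $\Phi_{\sO_{V(b)}}=\Phi_{\sO_{V(a^q)}}$. Filter $\sO_{V(b)}$ by powers of $t$ and $\sO_{V(a^q)}$ by powers of $a$. With $\nu=[(MP^r)^{-1}]\in K_0(U)$ we get
\begin{equation}\label{eq:transfer}
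s_x^*\alpha+(qrN-1)s_0^*\alpha=\Phi_{\sO_{V(a)}}\big((1+\nu+\cdots+\nu^{q-1})\alpha\big).
\end{equation}
We have $(\nu-1)^c=0$ for $c=\dim U+1$, which does not depend on $q$. Therefore
\[ 1+\nu+\cdots+\nu^{q-1}=\sum_{i<c}\binom{q}{i+1}(\nu-1)^i \]
is divisible by $\ell^2$ when $q$ is large. For such $q$, equation \eqref{eq:transfer} says $s_x^*\alpha=s_0^*\alpha$.
\end{proof}

\section{Connectivity and dimension shifting}\label{sec:algebras}

\subsection{Connectivity}

\begin{proposition}\label{prop:conn}
Let $(A,\fa)$ be admissible. Then $\fa$ lies in the radical of $A$, and $K_0(A)\cong K_0(A/\fa)$. Consequently $\pi_i(K(A,\fa)/\ell)$ vanishes for $i\le 0$ and equals $\pi_i(\Kh(A,\fa)/\ell)$ for $i\ge 1$.
\end{proposition}

\begin{proof}
Matrix rings over an admissible pair are admissible. An element $a\in\fa$ has a power in $JB$ for some finite subalgebra $B$. By the determinant trick, $a$ is nilpotent modulo $J\Lambda[a]$. So $1+a$ is invertible.

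Suppose $a=u^2-u$ lies in $\fa$. Then $a$ is nilpotent modulo the henselian ideal $J\Lambda[u]$ of the finite commutative $\Lambda$-algebra $\Lambda[u]$. Hence $u$ is congruent modulo $a$ to an idempotent. Thus idempotent matrices lift, and $K_0(A)\cong K_0(A/\fa)$. As $K_1(A)\to K_1(A/\fa)$ is onto, $K(A,\fa)=\tau_{\ge1}\Kh(A,\fa)$ and $\pi_0\Kh(A,\fa)=0$. This gives the last assertion.
\end{proof}

\subsection{Dimension shifting}

For commutative $A$, the next statement is Theorem \ref{thm:gabber}.

\begin{proposition}\label{prop:admissible}
If $(A,\fa)$ is admissible over $(\Lambda,J)$ and $\ell\in\Lambda^*$, then $K(A,\fa)/\ell=0$.
\end{proposition}

\begin{proof}
We show that $\pi_i(K(A,\fa)/\ell)=0$ for all admissible pairs at once, by induction on $i$. Proposition \ref{prop:conn} covers $i\le 0$. By excision, nil-invariance and passage to colimits, locally nilpotent ideals do not affect $\Kh/\ell$. So we may assume $\fa=JA$.

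Let $\Lambda'$ be the henselization of $\Lambda[x_j\mid j\in J]$ along the ideal $(x)$ of the variables, and put $A'=A\otimes_\Lambda\Lambda'$. The ring $\Lambda'$ is a filtered colimit of iterated henselizations in one variable. Propositions \ref{prop:line} and \ref{prop:conn} therefore give
\begin{equation}\label{eq:free}
K(A',(x)A')/\ell=0.
\end{equation}

The substitutions $x_j\mapsto 0$ and $x_j\mapsto j$ define a surjection $\Lambda'\to\Lambda\times_{\Lambda/J}\Lambda$. Its kernel $J'$ lies in $(x)$, so it is henselian. The same substitutions define a surjection from $A'$ onto $D=A\times_{A/JA}A$; let $\fb$ be its kernel. The ideal $\fb/J'A'$ is the kernel of $A\otimes_\Lambda J\to JA$. It has square zero, because
\[ \Big(\sum a_k\otimes j_k\Big)(a\otimes j)=\Big(\sum a_kj_k\Big)a\otimes j. \]
So $(A',\fb)$ is admissible over $(\Lambda',J')$.

The maps $A'\to D\to A$, the second being the first projection, give a fiber sequence
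\[ K(A',\fb)\longrightarrow K(A',(x)A')\longrightarrow K(D,0\times JA). \]
The ideal $0\times JA$ is a radical ideal with split quotient, so the conclusion of Proposition \ref{prop:conn} holds for it too. Excision along the second projection then identifies the last term with $K(A,JA)$ modulo $\ell$. By \eqref{eq:free},
\[ \pi_i(K(A,JA)/\ell)\cong\pi_{i-1}(K(A',\fb)/\ell), \]
which vanishes by induction.
\end{proof}

\section{Tori and fixed points}\label{sec:torus}

In this section $R$ is regular noetherian and $X=\Spec(R)$. Equivariant coherent sheaves on the regular schemes below have finite resolutions by equivariant vector bundles, so their equivariant $K$-theory agrees with equivariant $G$-theory. We denote the latter by $K'$. We use its localization sequence, the projective bundle theorem, and its invariance under torsors under vector bundles \cite{thomason87}.

\subsection{Restriction to the torus}

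\begin{proposition}\label{prop:torus}
The ring $\Rep(T)$ is finite and free over $\Rep(G)$, and the natural map
\[ \Rep(T)\otimes_{\Rep(G)}K^G_*(R)\longrightarrow K^T_*(R) \]
is an isomorphism.
\end{proposition}

\begin{proof}
Let $B\supseteq T$ be a Borel subgroup. The scheme $X\times G/B$ is an iterated equivariant projective bundle over $X$. Hence $K^G(X\times G/B)$ is a sum of copies of $K^G(X)$, indexed by certain monomials in the tautological line bundles. The map $X\times G/T\to X\times G/B$ is a composite of torsors under equivariant vector bundles, so
\[ K^G(X\times G/B)\simeq K^G(X\times G/T)=K^T(X). \]
Taking $R=\Z$ shows that the same monomials form a basis of $\Rep(T)$ over $\Rep(G)$.
\end{proof}

Multiplication by this basis is a map of spectra, natural in $R$. So the proposition also holds for the homotopy groups of $K^G(R,I)/\ell$, provided $R/I$ is regular.

\subsection{Concentration}

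Let $\widehat T$ be the character group of $T$, so that $R$ is $\widehat T$-graded. Let $\mu\subseteq T$ be a finite subgroup scheme, and let $\mu^\perp\subseteq\widehat T$ consist of the characters trivial on $\mu$. Then $R_\mu=R/\mathfrak j$, where $\mathfrak j$ is generated by the homogeneous elements of weight outside $\mu^\perp$. The following is Thomason's concentration theorem \cite{thomason92}. We give the proof because $R$ need not be of finite type over a base.

\begin{proposition}\label{prop:conc}
The ring $R_\mu$ is regular. If $\m\subseteq\Rep(T)$ is a prime ideal with $1-\chi\notin\m$ for all $\chi\notin\mu^\perp$, then restriction induces an isomorphism
\[ K^T_*(R)_\m\stackrel{\simeq}{\longrightarrow}K^T_*(R_\mu)_\m. \]
\end{proposition}

\begin{proof}
The local ring of $R$ at a prime containing $\mathfrak j$ is graded by $\widehat T/\mu^\perp$. Choose a homogeneous regular system of parameters, and divide by the parameters of nonzero degree. The quotient has its residue field and generators of its maximal ideal in degree zero. By Krull's intersection theorem it is concentrated in degree zero. So these parameters generate $\mathfrak j$ locally, and $R_\mu$ is regular. Moreover all weights of $\mathcal N=\mathfrak j/\mathfrak j^2$ lie outside $\mu^\perp$.

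Let $i\colon X^\mu\to X$ be the inclusion. The complement of $X^\mu$ has a finite $T$-stable stratification such that each stratum carries an invertible function of some weight $\chi\notin\mu^\perp$. On that stratum $1-\chi$ acts by zero. By the localization sequence, $i_*$ is an isomorphism after localizing at $\m$.

Next, $\lambda_{-1}(\mathcal N)$ acts bijectively on $K'^{\,T}_*(Y)_\m$ for every $T$-stable closed subscheme $Y\subseteq X^\mu$. By d\'evissage and noetherian induction it suffices to check this on some nonempty stable open subset of a reduced $Y$. The homogeneous localization at a generic point of $Y$ is a graded field. So on a suitable open subset, $\mathcal N$ has a homogeneous basis. There $\lambda_{-1}(\mathcal N)$ is a product of elements $1-\chi\notin\m$.

Finally put $\xi=i_*(1)$, so that $i^*\xi=\lambda_{-1}(\mathcal N)$. The projection formula gives $\xi\cdot i_*(y)=i_*(\lambda_{-1}(\mathcal N)y)$, so multiplication by $\xi$ is bijective on $K^T_*(R)_\m$. It also gives $i_*i^*=\xi$. Hence $i^*$ is bijective after localizing at $\m$.
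\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The condition on inertia is needed}

Let $H=\Z/p$ act trivially on $\Z_p$. Then $K_0^H(\Z_p)$ surjects onto $K_0^H(\Q_p)=\Z^2$, whereas $K_0^H(\F_p)=\Z$. So rigidity fails for every $n>1$.

The same happens over a field $k$ of characteristic $p$. Let $H$ be the finite flat group scheme over $k[[t]]$ whose group algebra is $k[[t]][x]/(x^p-t^{p-1}x)$, with $x$ primitive. Then $K_0^H(k[[t]])$ surjects onto $\Z^p$, while $K_0^H(k)=\Z$.

Remark \ref{rem:groups} turns both examples into actions of $GL_N$ with $R$ and $R/I$ regular and $(R^G,I^G)$ henselian. In each case the geometric generic stabilizer contains $\mu_p$ and the special one does not.

\subsection{Regularity is needed}

Let $k$ have characteristic $2$, and let $H=\alpha_2\rtimes\mathbb G_m\subseteq GL_2$. The quotient $GL_2/H$ is affine, because $GL_2/\mathbb G_m$ is affine and finite over it. A representation of $H$ is a graded vector space with an operator $d$ of degree one and square zero. Let $H$ act through $\mathbb G_m$ on $R=k[\epsilon]/(\epsilon^2)$, with $\epsilon$ of degree one, and put $I=(\epsilon)$. Since $I$ is nilpotent, the induced $GL_2$-pair is inertially henselian.

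An equivariant projective module has the form $R\otimes V$ with $d=d_0+\epsilon d_1$. Here $(V,d_0)$ is a bounded complex and $d_1$ is a chain endomorphism of it. Another choice of $V$ changes $d_1$ by a homotopy. Letting $t$ act by $d_1$ on cohomology, we obtain a homomorphism
\[ K_0^H(R)\longrightarrow K_0(\text{finite-dimensional }k[t]\text{-modules}),\qquad [R\otimes V]\mapsto\sum_i(-1)^i[H^i(V)]. \]
It is surjective: take $V$ in degree zero and $d_1$ arbitrary. The target is free on the closed points of $\A^1_k$, and modules extended from $k$ only reach the origin. So the kernel of the split surjection $K_0^H(R)/n\to K_0^H(k)/n$ is infinite for every $n>1$. This also shows that the inversion in Theorem \ref{thm:steinberg} cannot be omitted.

\subsection{Stacks of representations}

Let $\mathcal A$ be a finitely generated associative ring, and let $\Spec(R_0)$ be the scheme of homomorphisms $\mathcal A\to M_N$, with $G=GL_N$ acting by conjugation. Assume that $R_0$ is regular, as it is for the path algebra of a quiver or the group ring of a free group. The ring $R_0^G$ is finitely generated \cite{seshadri}. Let $\Lambda$ be its henselization at a prime ideal, and put $R=R_0\otimes_{R_0^G}\Lambda$. Let $I$ be the radical ideal of the closed orbit over the closed point of $\Spec(\Lambda)$. Then $R$ is regular, and so is $R/I$, since $[\Spec(R/I)/G]$ is a residual gerbe.

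We claim that $(R,I)$ is inertially henselian, in any residue characteristic. The fixed scheme of $\mu$ classifies block diagonal representations. By \cite{donkin} and \cite{FvdK}, its ring of $Z_\mu$-invariants is integral over the subring generated by the coefficients of the characteristic polynomials of elements of $\mathcal A$ on the blocks. These polynomials are monic factors of polynomials over $R_0^G$. Hence $R_\mu^{Z_\mu}$ is finite over $\Lambda$, and so is a product of henselian local rings.

Each of its closed points is represented geometrically by a tuple of semisimple representations. Their direct sum is semisimple, so it lies in $V(I)$. Thus $I_\mu^{Z_\mu}$ lies in the radical, which proves the claim. Theorem \ref{thm:main} now shows that the Nisnevich stalks of $K^G/n$ on $\Spec(R_0^G[1/n])$ are the mod-$n$ $K$-theories of the residual gerbes.

\section{The proofs of the main results}\label{sec:proof}

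In both theorems it suffices to treat a prime $n=\ell\in R^*$.

\begin{proof}[Proof of Theorem \ref{thm:steinberg}]
By Proposition \ref{prop:colimit}, $K^G(R,I)[\sS^{-1}]$ is a filtered colimit of relative $K$-theories of admissible pairs. Each of these vanishes modulo $\ell$ by Proposition \ref{prop:admissible}. Under the additional hypothesis, Section \ref{sec:steinberg} applies with $\sS=\{1\}$.
\end{proof}

We can now prove Theorem \ref{thm:main}, in the following form.

\begin{restated}
If $R$ and $R/I$ are regular noetherian, $(R,I)$ is inertially henselian and the prime $\ell$ is a unit of $R$, then $K^G(R,I)/\ell=0$.
\end{restated}

\begin{proof}
Write $F^G(R,I)=\pi_*(K^G(R,I)/\ell)$. By Proposition \ref{prop:torus} it suffices to show that $F^T(R,I)=0$. This $\Rep(T)$-module is killed by $\ell^2$. So we need only show that its localization vanishes at each maximal ideal $\m$ containing $\ell$. Such an $\m$ is the kernel of the evaluation at a homomorphism
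\[ s\colon\widehat T\longrightarrow\overline{\F}_\ell^{\,*}, \]
whose image is a finite cyclic group.

Define $\mu\subseteq T$ by
\[ \mu^\perp=\{\chi\in\widehat T\mid\text{the order of }s(\chi)\text{ is a unit of }R\}. \]
Then $\widehat T/\mu^\perp$ is cyclic and its order has only wild prime factors. So $\mu$ is a wild cyclic subgroup. If $\chi\notin\mu^\perp$, then $s(\chi)\neq1$. Apply Proposition \ref{prop:conc} to $R$ and $R/I$, and then Proposition \ref{prop:torus} to $Z_\mu$ acting on the regular rings $R_\mu$ and $R_\mu/I_\mu=(R/I)_\mu$. We obtain
\begin{equation}\label{eq:local}
F^T(R,I)_\m\cong F^T(R_\mu,I_\mu)_\m\cong\Rep(T)_\m\otimes_{\Rep(Z_\mu)}F^{Z_\mu}(R_\mu,I_\mu).
\end{equation}

By assumption $(R_\mu^{Z_\mu},I_\mu^{Z_\mu})$ is henselian. So Theorem \ref{thm:steinberg} shows that each element of $F^{Z_\mu}(R_\mu,I_\mu)$ is killed by a product of classes of Steinberg modules $\St_q$ of $Z_\mu$, where $q$ is a power of a wild prime $p$. It remains to see that these classes do not lie in $\m$.

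Every root $\alpha$ of $Z_\mu$ lies in $\mu^\perp$, so $\zeta=s(\alpha^{-1})$ has order prime to $p$. The corresponding factor of \eqref{eq:weyl} evaluates to
\[ 1+\zeta+\cdots+\zeta^{q-1}=\begin{cases} q&\text{if }\zeta=1,\\ (\zeta^q-1)/(\zeta-1)&\text{if }\zeta\ne1.\end{cases} \]
The first value is nonzero because $p\ne\ell$, and the second because $\zeta^q\neq 1$. Hence $[\St_q]\notin\m$, and the module \eqref{eq:local} vanishes.
\end{proof}

\begin{thebibliography}{CMM21}

\bibitem[AGV08]{AGV} D.~Abramovich, T.~Graber, A.~Vistoli, Gromov--Witten theory of Deligne--Mumford stacks, \emph{Amer. J. Math.} 130 (2008).

\bibitem[Alp14]{alper} J.~Alper, Adequate moduli spaces and geometrically reductive group schemes, \emph{Algebr. Geom.} 1 (2014).

\bibitem[CMM21]{CMM} D.~Clausen, A.~Mathew, M.~Morrow, $K$-theory and topological cyclic homology of henselian pairs, \emph{J. Amer. Math. Soc.} 34 (2021).

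\bibitem[Don92]{donkin} S.~Donkin, Invariants of several matrices, \emph{Invent. Math.} 110 (1992).

\bibitem[Dre69]{dress} A.~Dress, A characterisation of solvable groups, \emph{Math. Z.} 110 (1969).

\bibitem[ES22]{ES} E.~Elmanto, V.~Sosnilo, On nilpotent extensions of $\infty$-categories and the cyclotomic trace, \emph{Int. Math. Res. Not.} (2022).

\bibitem[FvdK10]{FvdK} V.~Franjou, W.~van der Kallen, Power reductivity over an arbitrary base, \emph{Doc. Math.}, Extra Vol. Suslin (2010).

\bibitem[Gab92]{gabber} O.~Gabber, $K$-theory of Henselian local rings and Henselian pairs, \emph{Contemp. Math.} 126 (1992).

\bibitem[Gab94]{gabber94} O.~Gabber, Affine analog of the proper base change theorem, \emph{Israel J. Math.} 87 (1994).

\bibitem[GT84]{GT} H.~Gillet, R.~Thomason, The $K$-theory of strict Hensel local rings and a theorem of Suslin, \emph{J. Pure Appl. Algebra} 34 (1984).

\bibitem[Hab75]{haboush} W.~Haboush, Reductive groups are geometrically reductive, \emph{Ann. of Math.} 102 (1975).

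\bibitem[HR{\O}18]{HRO} J.~Heller, C.~Ravi, P.~A.~{\O}stv{\ae}r, Rigidity for equivariant pseudo pretheories, \emph{J. Algebra} 516 (2018).

\bibitem[Jan03]{jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kri10]{krishna} A.~Krishna, Gersten conjecture for equivariant $K$-theory and applications, \emph{Math. Ann.} 347 (2010).

\bibitem[NR19]{NR} N.~Naumann, C.~Ravi, Rigidity in equivariant algebraic $K$-theory, arXiv:1905.03102.

\bibitem[Row80]{rowen} L.~Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[Ser68]{serre} J.-P.~Serre, Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es, \emph{Publ. Math. IH\'ES} 34 (1968).

\bibitem[Ses77]{seshadri} C.~S.~Seshadri, Geometric reductivity over arbitrary base, \emph{Adv. Math.} 26 (1977).

\bibitem[Sus83]{suslin} A.~Suslin, On the $K$-theory of algebraically closed fields, \emph{Invent. Math.} 73 (1983).

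\bibitem[SV96]{SV} A.~Suslin, V.~Voevodsky, Singular homology of abstract algebraic varieties, \emph{Invent. Math.} 123 (1996).

\bibitem[Swa63]{swan} R.~Swan, The Grothendieck ring of a finite group, \emph{Topology} 2 (1963).

\bibitem[Tab18]{tabuada} G.~Tabuada, Noncommutative rigidity, \emph{Math. Z.} 289 (2018).

\bibitem[Tho87]{thomason87} R.~Thomason, Algebraic $K$-theory of group scheme actions, \emph{Ann. of Math. Stud.} 113 (1987).

\bibitem[Tho92]{thomason92} R.~Thomason, Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique, \emph{Duke Math. J.} 68 (1992).

\bibitem[Wei89]{weibel} C.~Weibel, Homotopy algebraic $K$-theory, \emph{Contemp. Math.} 83 (1989).

\bibitem[Y{\O}09]{YO} S.~Yagunov, P.~A.~{\O}stv{\ae}r, Rigidity for equivariant $K$-theory, \emph{C. R. Math. Acad. Sci. Paris} 347 (2009).

\end{thebibliography}

\end{document}
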